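\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\oo}{{\cal O}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\Div}{{\rm Div}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Classes of points and the Riemann-Roch theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent {\bf 1.} \ On a smooth projective curve one usually passes
from a differential form to a linear functional on $H^1$ by summing
residues, and this requires the reciprocity law. The opposite
passage requires no such law. A simple pole at a point $x$ defines a
class in $H^1$, and the value of a functional on this class, as $x$
varies, is a differential form. Here we carry out this opposite
passage on a surface. It gives a short proof, over an arbitrary
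field, of the Riemann-Roch theorem that Osipov and Parshin~\cite{OP}
derived over a finite field from two-dimensional Poisson formulas.

The difficult part of the theorem is duality. The adelic proofs
(\cite{OP}, and later~\cite{F,O}) obtain it from two-dimensional
residues and their reciprocity laws. The textbook proofs
(\cite[ch.~I]{B}, \cite[V.1]{H}) quote Serre duality, which is
proved through duality on projective space, Ext sheaves and the
computation of the dualizing sheaf (\cite[III.7]{H}). The approach
through hyperplane sections (see~\cite{Z}) needs duality on curves,
Bertini's theorem, adjunction and the Enriques-Severi-Zariski lemma.
We use none of these results. Their place is taken by one
observation, lemma~\ref{descent}: a functional on $H^2$ can be
divided by the equation of any curve on which its form vanishes.

Several ideas are borrowed. Viewing differentials as functionals,
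and enlarging the divisor of a functional as far as possible, is
Weil's method for curves (see~\cite[ch.~II]{S}). To our
recollection, a moving pole appears in Kempf's treatment of duality
on curves~\cite[ch.~8]{K}. The class of a point goes back to
Grothendieck~\cite{G}. We construct it from a pair consisting of a
point and a curve, as in~\cite{P}. Proposition~\ref{add} and the
monotonicity of $h^1$ in section~{\bf 4} are classical. What we have
not met elsewhere is the deduction of duality on a surface from
lemma~\ref{descent}, and the resulting proof of the theorem.

Let $X$ be a smooth projective surface over a field $k$, and put
$\Omega=\Omega^2_{X/k}$. Let $K=(\omega)$ be the divisor of a
non-zero rational $2$-form, so that $\Omega\simeq\oo_X(K)$. For
$C\in\Div(X)$ we write $h^i(C)=\dim_k H^i(X,\oo_X(C))$ and
$\chi(C)=\sum_i(-1)^ih^i(C)$. Besides long exact sequences, we use
the following basic facts.
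\begin{itemize}
\item[(a)] The cohomology of a coherent sheaf on a projective scheme
over $k$ is finite-dimensional and vanishes above the dimension of
the support. It vanishes in all positive degrees after a
sufficiently high twist by a very ample sheaf
(\cite[III.2.7, III.5.2]{H}).
\item[(b)] Extension of scalars from $k$ to a $k$-algebra $A$
replaces these groups $H^i$ by $A\otimes_k H^i$, functorially in
$A$. This is seen on the \v{C}ech complex.
\item[(c)] An invertible sheaf $N$ on an integral projective curve
$Y$ has no non-zero sections if $\deg N<0$, and
$\chi(N)=\chi(\oo_Y)+\deg N$. (This is just additivity of $\chi$:
twisting by an effective Cartier divisor $Z$ adds $\dim_k\oo_Z$ to
both sides.)
\end{itemize}
The intersection index is the symmetric bilinear form on divisor
classes such that $(C,Y)=\deg\oo_X(C)|_Y$ for every prime divisor
$Y$. By a hyperplane section we mean any effective very ample
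divisor $H$. For such a divisor $(H,Y)>0$ for all prime $Y$, and
hence $(H,H)>0$.

We begin with the error term of the Riemann-Roch formula:
$$
\eps(C)=\chi(C)-\chi(0)+\frac12\,(C,K-C) \mbox{.}
$$

\begin{prop}\label{add}
The map $\eps$ is a homomorphism from the group of divisor classes
to $\mathbb{Q}$.
\end{prop}
\begin{proof}
Let $Y$ be a prime divisor. By (c), applied to
$\oo_X(C+Y)/\oo_X(C)$, we have
$\chi(C+Y)-\chi(C)=\chi(\oo_Y)+(C+Y,Y)$. Therefore
$\eps(C+Y)-\eps(C)=\chi(\oo_Y)+\frac12(Y,K+Y)$ is independent of
$C$. It remains to note that $\eps(0)=0$ and that prime divisors
generate $\Div(X)$.
\end{proof}

Our aim is to prove that $h^2(C)=h^0(K-C)$ and $\eps(C)=0$. By (b),
extension of the ground field preserves the numbers $h^i$. It also
preserves the intersection index, since
$(C,C')=\chi(C+C')-\chi(C)-\chi(C')+\chi(0)$ by
proposition~\ref{add}. All these numbers are additive over connected
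components. So we may and do assume that $k$ is algebraically closed
and $X$ is irreducible. All points below are closed.

\vspace{0.5cm} \noindent {\bf 2.} \ Let $L$ be an invertible sheaf
on $X$, and let $x\in X$. Choose an effective divisor $Y$ which
passes through $x$ and is smooth at $x$ as a scheme. Choose a
generator $f$ of $L$ at $x$, and local parameters $s,t$ at $x$ such
that $s$ is a local equation of $Y$. Then $N=L(Y)/L$ is an
invertible sheaf on $Y$, and $x$ is a Cartier divisor on $Y$ with
local equation $t$. There are exact triples
\begin{equation}\label{triples}
0\to L\to L(Y)\to N\to 0 \mbox{,} \qquad
0\to N\to N(x)\to N(x)/N\to 0 \mbox{,}
\end{equation}
with connecting maps
$$
H^0(N(x)/N)\stackrel{\partial}{\lto}H^1(N)
\stackrel{\partial}{\lto}H^2(L) \mbox{.}
$$
The first of these spaces is a line with basis $f/st$. We define the
{\em class of the point} $x$ as the following linear map on the
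fibre of $L\otimes\Omega^{-1}$ at $x$:
$$
c_x \, : \, (L\otimes\Omega^{-1})|_x\lto H^2(L) \mbox{,} \qquad
\frac{f}{ds\wedge dt}\longmapsto
\partial\partial\Bigl(\frac{f}{st}\Bigr) \mbox{.}
$$

\begin{lemma}\label{indep}
The map $c_x$ does not depend on the choice of $f,s,t$ and $Y$.
\end{lemma}
\begin{proof}
Both fractions are linear in $f$. For fixed $Y$, any other pair of
parameters has the form $\alpha s$, $\beta t+\gamma s$ with units
$\alpha,\beta$, and this change divides both fractions by
$\alpha(x)\beta(x)$.

Now we compare two divisors $Y$ and $Y'$. There is a prime divisor
through $x$ which is smooth at $x$ and transversal there to both of
them. So we may suppose that $Y$ and $Y'$ have no common component
and that their equations $s$ and $t$ are local parameters at $x$.
Put $N'=L(Y')/L$ and $M=L(Y+Y')/L$, and let $Z$ be the finite scheme
$Y\cap Y'$. The local equations of $Y$ and $Y'$ are coprime at every
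point, so we have an exact triple
$$
0\lto N\oplus N'\lto M\lto L(Y+Y')|_Z\lto 0 \mbox{.}
$$
Take the section of the last sheaf which is $f/st$ at $x$ and zero
at the other points of $Z$. Let $(a,a')\in H^1(N)\oplus H^1(N')$ be
its coboundary. Factoring out $N'$ gives the triple
$0\to N\to N(Z)\to N(Z)/N\to0$, which contains the second
triple~\eqref{triples}. Hence $a$ is the class $\partial(f/st)$
formed on $Y$. Likewise $a'$ is the class $\partial(f/ts)$ formed on
$Y'$.

The connecting maps from $H^1(N)$ and $H^1(N')$ to $H^2(L)$ both
factor through the connecting map $H^1(M)\to H^2(L)$, and $(a,a')$
goes to zero in $H^1(M)$. Thus $\partial a'=-\partial a$. Since also
$dt\wedge ds=-ds\wedge dt$, the divisors $Y$ and $Y'$ give the same
map $c_x$.
\end{proof}

\begin{lemma}\label{reg}
The maps $c_x$ are the fibres of a morphism of sheaves
$L\otimes\Omega^{-1}\to\oo_X\otimes_k H^2(L)$.
\end{lemma}
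\begin{proof}
We repeat the construction with a variable point. The surface is
covered by affine open sets $U$ on which $L$ has a generator $f$ and
$\Omega$ has a generator $ds\wedge dt$, where $s,t\in\oo(U)$. We
must show that $x\mapsto c_x(f/(ds\wedge dt))$ is a regular map from
$U$ to $H^2(L)$.

Write $(x,y)$ for a point of $U\times X$, let $p:U\times X\to X$ be
the projection, and put
$$
u=s(y)-s(x) \mbox{,} \qquad v=t(y)-t(x) \mbox{.}
$$
If $P$ is the divisor of poles of $s$, then $u$ is a section of
$p^*\oo_X(P)$. Let ${\cal Y}$ be its divisor of zeros. The diagonal
$\Delta=\{(x,x):x\in U\}$ is closed in $U\times X$. Since $ds,dt$ is
a basis of its conormal sheaf $\Omega^1_U$, the functions $u,v$
generate its ideal in a neighbourhood of $\Delta$, and they are part
of a system of local parameters at each point of $\Delta$. Hence
$\Delta$ is a Cartier divisor on ${\cal Y}$ with local equation $v$.

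We can therefore form the triples~\eqref{triples} with
$p^*L,{\cal Y},\Delta$ in place of $L,Y,x$. Using (b), we obtain an
element
$$
\partial\partial\Bigl(\frac{f(y)}{uv}\Bigr)\in
H^2(U\times X,\,p^*L)=\oo(U)\otimes_k H^2(L) \mbox{.}
$$
Restriction to $\{x\}\times X$ maps these triples to the
triples~\eqref{triples} for the point $x$ and the divisor
${\cal Y}|_{\{x\}\times X}$, with the local parameters $s-s(x)$,
$t-t(x)$. Connecting maps are natural, so the value of our element
at $x$ is $c_x(f/(ds\wedge dt))$.
\end{proof}

\vspace{0.5cm} \noindent {\bf 3.} \ Let $\lambda$ be a linear
functional on $H^2(L)$. By lemma~\ref{reg}, the maps
$\lambda\circ c_x$ are the fibres of a morphism
$L\otimes\Omega^{-1}\to\oo_X$, that is, of a morphism
$\phi_L(\lambda):L\to\Omega$. This defines a linear map
$$
\phi_L \, : \, H^2(L)^*\lto\Hom(L,\Omega) \mbox{.}
$$
The triples~\eqref{triples} are functorial in $L$. So for a morphism
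of invertible sheaves $g:L\to L'$ and for $\lambda'\in H^2(L')^*$ we
have
\begin{equation}\label{nat}
\phi_L(\lambda'\circ H^2(g))=\phi_{L'}(\lambda')\circ g \mbox{.}
\end{equation}

\begin{lemma}\label{descent}
Let $E$ be an effective divisor, and suppose that $\phi_L(\lambda)$
extends to a morphism $\psi:L(E)\to\Omega$. Then $\lambda$ is the
composition of the natural map $H^2(L)\to H^2(L(E))$ with a
functional $\lambda'$, and $\phi_{L(E)}(\lambda')=\psi$.
\end{lemma}
\begin{proof}
The second assertion follows from the first and from~\eqref{nat},
since the extension $\psi$ is unique. Adding the components of $E$
one at a time, we may suppose that $E=Y$ is prime. Put $N=L(Y)/L$.
In view of the exact sequence
$$
H^1(N)\stackrel{\partial}{\lto}H^2(L)\lto H^2(L(Y)) \mbox{,}
$$
we have to prove that $\lambda\circ\partial=0$. By hypothesis,
$\phi_L(\lambda)$ vanishes at every point of $Y$. At a smooth point
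$x$ of $Y$ we can compute $c_x$ by means of $Y$ itself. We find that
$\lambda\circ\partial$ is zero on the subspace
$\partial H^0(N(x)/N)$ of $H^1(N)$. So it is enough to see that
these subspaces span $H^1(N)$.

Let $Z$ be a sum of $r$ distinct smooth points of $Y$. The
corresponding $r$ subspaces span the kernel of
$H^1(N)\to H^1(N(Z))$. By (a), there is an invertible sheaf $N_0$ on
$Y$ with $H^1(N_0)=0$. By (c), we have
$\chi(N_0^{-1}\otimes N(Z))>0$ for large $r$. Then there is an
embedding $N_0\to N(Z)$, and its cokernel has finite support. Hence
$H^1(N(Z))=0$, and the kernel above is the whole of $H^1(N)$.
\end{proof}

\begin{prop}\label{dual}
The map $\phi_L$ is bijective for every $L$. In particular,
$h^2(C)=h^0(K-C)$ for every $C\in\Div(X)$.
\end{prop}
\begin{proof}
Let $H$ be a hyperplane section. If $\phi_L(\lambda)=0$, then by
lemma~\ref{descent} the functional $\lambda$ factors through
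$H^2(L(nH))$ for every $n\ge0$. This group is zero for large $n$.
Thus $\phi_L$ is injective.

By proposition~\ref{add}, $\chi(-nH)$ is a quadratic polynomial in
$n$ with leading coefficient $\frac12(H,H)>0$. Also $h^0(-nH)=0$ for
$n>0$. So for large $n$ the sheaf $L_0=\oo_X(-nH)$ has
$H^2(L_0)\ne0$. Take any non-zero $\lambda_0\in H^2(L_0)^*$. By
injectivity, the morphism $\phi_{L_0}(\lambda_0)$ is non-zero, so it
extends to an isomorphism $L_0(E)\to\Omega$, where $E$ is its
divisor of zeros. Identify $L_0(E)$ with $\Omega$ by this
isomorphism. Then lemma~\ref{descent} gives a functional
$\tau\in H^2(\Omega)^*$ with $\phi_\Omega(\tau)={\rm id}$.
By~\eqref{nat}, every morphism $g:L\to\Omega$ is equal to
$\phi_L(\tau\circ H^2(g))$. Thus $\phi_L$ is surjective.
\end{proof}

\vspace{0.5cm} \noindent {\bf 4.} \ It remains to show that
$\eps=0$. Every divisor is linearly equivalent to a difference of
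two hyperplane sections. So by proposition~\ref{add} it suffices to
prove that $\eps(H)=0$ for each hyperplane section $H$.

Proposition~\ref{dual} gives $h^2(nH)=h^0(K-nH)$ and
$h^0(nH)=h^2(K-nH)$, and (a) gives $h^1(nH)=0$ for large $n$. The
number $(C,K-C)$ does not change when $C$ is replaced by $K-C$.
Hence for large $n$
\begin{equation}\label{lin}
2n\,\eps(H)-\eps(K)=\chi(nH)-\chi(K-nH)=h^1(K-nH) \mbox{.}
\end{equation}

We claim that the right hand side is bounded as $n\to\infty$. If $Y$
is a prime divisor and $(C,Y)<0$, then $\oo_X(C)|_Y$ has no non-zero
sections, and the triple
$$
0\lto\oo_X(C-Y)\lto\oo_X(C)\lto\oo_X(C)|_Y\lto0
$$
gives $h^1(C-Y)\le h^1(C)$. Write $H=Y_1+\ldots+Y_m$ with prime
divisors $Y_i$, not necessarily distinct. For large $n$ we have
$(K-nH-Y_1-\ldots-Y_{i-1},\,Y_i)<0$ for all $i$. Subtracting the
$Y_i$ in turn, we get $h^1(K-(n+1)H)\le h^1(K-nH)$, which proves the
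claim.

So the left hand side of~\eqref{lin} is bounded too, and
$\eps(H)=0$. We have shown that $\chi(C)=\chi(0)-\frac12(C,K-C)$.
Replacing $h^2(C)$ by $h^0(K-C)$ and $h^2(0)$ by $h^0(K)$, as
proposition~\ref{dual} allows, we arrive at the theorem
of~\cite{OP}, with no restriction on the ground field.

\begin{Th}
Let $X$ be a smooth projective surface over a field $k$, and let
$\omega$ be a non-zero rational $2$-form on $X$. Then every divisor
$C$ on $X$ satisfies
$$
h^0(C)-h^1(C)+h^0((\omega)-C)=h^0(0)-h^1(0)+h^0((\omega))
-\frac12\,(C,(\omega)-C) \mbox{.}
$$
\end{Th}

\end{document}
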